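# Persuasion on Arbitrary Networks: When Can Word of Mouth Beat a Public Signal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender faces receivers with different priors. She can broadcast a signal, or seed it in a network where those it persuades pass it on. Zhang (2024) compares these options for two priors on a family of random graphs. I allow any finite number of priors and every undirected network, and model homophily as affiliation of priors. For a risk-neutral or risk-loving sender with a vanishing share of seeds, public signals are asymptotically optimal on all networks and for all priors if and only if large groups are representative of the population. When priors follow an Ising model with maximum degree $\Delta$ and homophily $\eta$, the exact boundary is $(\Delta-1)\eta=1$. I also allow a positive share $\beta$ of seeds. With independent priors, a risk-neutral sender gains at most order $\sqrt{\beta\log(1/\beta)}$ on any network. With two priors, under an explicit parameter condition, directed networks attain this order, and the largest gain on undirected networks is asymptotic to an explicit multiple of $\sqrt\beta$.

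*Keywords:* Bayesian persuasion, networks, homophily, percolation, seeding

---

A broadcast tells everyone the same thing. This is costly for a campaign, because a test demanding enough to win over doubters will sometimes alienate supporters. Word of mouth appears to offer a way out. By choosing where a message starts, and relying on people to filter it, the campaign might give different information to different audiences.

Zhang (2024) shows that this hope often fails in random graphs with two kinds of receivers. Those graphs have at most one giant component, so the sender's seeding decision is essentially whether to hit it. Real networks have towns, cliques, celebrities and bottlenecks, and a signal may have thousands of separate large audiences. A sender who knows everyone's prior can choose among them. With three or more priors, she can also use enthusiasts to carry news that moderates would not share. Does the case for public signals survive, and if not, what overturns it?

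I answer this question for the same game, played on an arbitrary network. Priors may be positively dependent across people, and the sender observes all of them before choosing seeds.

The main result, Theorem 1, is a characterisation. Say that *large groups are representative* if, however the population is divided in advance into $o(n)$ groups, most people belong to a group with nearly the same mix of priors as the population. Under this condition, no undirected network lets a sender with $o(n)$ seeds beat public signals in the limit. Neighbours may be very strongly correlated, and there is no restriction on degrees, clustering or connectivity. If the condition fails, then for suitable priors the sender beats public signals on a union of cliques. So whenever some network helps the sender, splitting the market into large segments helps her too.

The reason is as follows. Two large audiences of a signal rarely come close without merging. Seeding therefore amounts to switching whole regions on or off, and a representative region cannot be selected for its priors. Within a region, homophily gives more information to those who are already more inclined to act. A public signal can match any such outcome.

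The characterisation gives a sharp threshold for the Ising model of social influence (Corollary 1). Theorem 2 then treats a non-vanishing share of seeds. It finds how fast the largest possible advantage of word of mouth grows with the seed budget.

Section 1 reviews earlier work and Section 2 sets out the model. Section 3 states the lemmas behind the results of Section 4. Sections 5 and 6 discuss extensions and conclude. Proofs are in the appendix.

## 1 Literature Review

The closest paper is Zhang (2024). The game is taken from there, as is the idea of imitating a receiver's exposure with a public signal. That paper's results rest on branching-process approximations, which are unavailable on general graphs. It leaves intermediate seed budgets open.

Persuasion with commitment follows Kamenica and Gentzkow (2011), and Arieli and Babichenko (2019) compare private with public signals. Spillovers on networks are studied by Egorov and Sonin (2020), Babichenko et al. (2021), Galperti and Perego (2023), and Kerman, Tenev and Zabarnyi (2025). In these papers, transmission does not depend on whether a receiver is persuaded. Abebe, Adamic and Kleinberg (2018) study seeding when reaching the wrong people is costly. Alimohammadi, Borgs and Saberi (2021) describe cascades by local quantities under an expansion assumption, which I do not make.

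That large clusters rarely meet is an insight of Aizenman, Kesten and Newman (1987). Hutchcroft (2020) gives a version in terms of cluster volumes for independent percolation. Duminil-Copin, Ioffe and Velenik (2016) give one for positively dependent percolation on lattices. I need a version for dependent variables on arbitrary graphs. I obtain it by adapting an argument of O'Donnell and Servedio (2007), in the spirit of the decision-tree methods of Duminil-Copin, Raoufi and Tassion (2019). I also use a covariance inequality of Newman (1980). The Ising phase transition itself is classical, and Corollary 1 uses results of Weitz (2006) and Montanari, Mossel and Sly (2012).

## 2 Model

### 2.1 Agents and Network

There are $n$ receivers and a state $\omega\in\{0,1\}$. Each receiver chooses an action in $\{0,1\}$, wishes to match the state, and chooses 1 when indifferent. I say that she *acts* if she chooses 1.

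Receiver $i$ has a type $\theta_i\in\{1,\dots,T\}$, where $T\ge2$. Type $t$ has prior odds $r_t$ on state 1, with $0<r_1\le\dots\le r_T<\infty$. Types with odds below 1 are *sceptics*, and those with odds above 1 are *believers*.

The sender has a full-support prior $\mu$. Her payoff is $v$ of the share of receivers who act, where $v$ is continuous, nondecreasing and convex. She is *risk neutral* if $v$ is the identity.

The profile $\theta$ is independent of the state. Each $\theta_i$ has the same distribution $\gamma$, which does not depend on $n$. I maintain two assumptions on the joint distribution.

**A1 (Homophily).** Types are affiliated: $\Pr(\theta\vee\theta')\Pr(\theta\wedge\theta')\ge\Pr(\theta)\Pr(\theta')$ for all profiles $\theta,\theta'$.

**A2 (Individual noise).** There is $\varepsilon>0$, independent of $n$, such that $\Pr(\theta_i=t\mid\theta_{-i})\ge\varepsilon$ for all $i$, $t$ and $\theta_{-i}$.

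The network $g$ is any graph on the receivers, undirected unless stated otherwise. Each receiver knows $g$, the distribution of $\theta$, and her own type.

### 2.2 Network signals

Fix a finite set $S$ of at least $T$ signals. The sender commits to a signal structure $\pi(\cdot\mid\omega)$ on $S\cup\{\emptyset\}$ and to a seeding rule. The rule maps the realised signal $s\in S$ and the profile $\theta$ to a possibly random set $Z$ of at most $k$ seeds. If $\emptyset$ is drawn, there are no seeds.

Seeds observe $s$. Anyone who observes $s$ and acts passes it to her neighbours, or to her out-neighbours in a directed network. Everyone else observes $\emptyset$. Receivers update by Bayes' rule, including after $\emptyset$. Write $V_{net}(g,k)$ for the sender's supremum payoff.

Conditional on $s$, the distribution of $(\theta,Z)$ does not depend on the state. Denote it by $\Pr_s$. As in Zhang's Lemma 1, it follows that type $t$ acts on observing $s$ exactly when
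$$\pi(s\mid0)\le r_t\,\pi(s\mid1).$$
Each signal therefore has a threshold $\tau\in\{1,\dots,T+1\}$, and is passed on by the *forwarders* $O=\{i:\theta_i\ge\tau\}$.

### 2.3 Public signals

A public signal can be labelled by the lowest type $\tau$ it persuades. With $\Gamma_\tau=\sum_{t\ge\tau}\gamma_t$, the value of public signals in a population of composition $\gamma$ is
$$V_{pub}=\max_q\sum_\omega\mu(\omega)\sum_{\tau=1}^{T+1}q(\tau\mid\omega)\,v(\Gamma_\tau)\quad\text{subject to}\quad q(\tau\mid0)\le r_\tau\,q(\tau\mid1)\ \ (\tau\le T).\tag{1}$$

### 2.4 Discussion of Setup

**Homophily:** A1 covers independent priors, ferromagnetic models of peer influence, and regional shocks that shift priors in the likelihood-ratio order. The pattern of dependence need not match the network.

**Identical marginals:** If some locations were known in advance to be more sceptical, isolating them could evidently help the sender. Identical marginals remove this direct channel.

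**Seeds:** The sender sees every prior and may randomise. This strengthens the upper bounds. The constructions in which she beats public signals use both abilities.

## 3 Analysis of the Network and Receivers' Exposure

Let $X_i$ indicate that $i$ observes a non-empty signal, and let $\alpha_i$ be her action. The first lemma says that the sender can gain only if lower types are exposed more often than higher types.

To cover convex payoffs, fix finitely many nondecreasing affine functions $v_j\le v$, and let the index $J$ be any function of $(s,\theta,Z)$. For a risk-neutral sender, take the single function $v$ and ignore $J$. For receiver $i$, put
$$p=\Pr\nolimits_s(J=j),\qquad p_t=\Pr\nolimits_s(J=j\mid\theta_i=t),\qquad e_t=\Pr\nolimits_s(J=j,\ X_i=1\mid\theta_i=t).$$
These depend on $s\in S\cup\{\emptyset\}$ and $j$. Define
$$d_i=\sum_{s,j}\Big[\sum_t|p_t-p|+\sum_{t<t'}(e_t-e_{t'})^+\Big].$$

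**Lemma 1.** *On any directed or undirected network, $E\,v_J(\alpha_i)\le V_{pub}+Cd_i$. The constant $C$ depends only on the priors, $\gamma$, $v$ and the $v_j$.*

Now fix a signal with threshold $\tau$ on an undirected network. A *cluster* is a component of the subgraph induced by $O$. It *touches* a set if it contains a member of that set or a neighbour of one. Thus $X_i=1$ exactly when $i$ is a seed or is touched by a cluster containing a seed.

The *branches* at $u$ are the components of $O\setminus\{u\}$ adjacent to $u$. Let $W_u$ be their total size after one largest branch is discarded.

**Lemma 2.** *Let $2\le\tau\le T$ and $L\ge1$. On every undirected network:*

*(a) $\frac1n\sum_u\Pr(W_u\ge L)\le5\varepsilon^{-5/2}L^{-1/2}$.*

*(b) For any family of disjoint connected sets $P$, each of size at most $p$,*
$$\frac1n\sum_P|P|\Pr(\text{two clusters of size}\ge L\text{ touch }P)\le5p(1+1/\varepsilon)^p\varepsilon^{-5/2}L^{-1/2}.$$

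Neither bound involves degrees. The next lemma uses them to write exposure as a local event multiplied by one of a small number of switches. All the sender's influence passes through the switches.

**Lemma 3.** *Fix $\tau$ and $\delta>0$. Take any sequence of undirected networks with $n\to\infty$, and random seed sets of size at most $k_n=o(n)$. Along a subsequence there exist a constant $D$ and:*

- *a deterministic set $H$ of $o(n)$ receivers, and a family $\mathcal Y$ of $o(n)$ binary random variables;*
- *for each $i$, a deterministic set $B_i\ni i$ of size at most $D$, and a nondecreasing binary function $A_i$ of $\theta_{B_i}$;*
- *for each $i$ and each value $z$ of $\theta_{B_i\cap H}$, a member $Y_{i,z}$ of $\mathcal Y$,*

*such that*
$$\limsup_n\frac1n\sum_i\Pr\big(X_i\ne A_i\,Y_{i,\theta_{B_i\cap H}}\big)\le\delta.$$

Whether the switches are useful depends on the distribution of priors. Let $n_t(G)$ be the number of type $t$ receivers in a group $G$.

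**Definition 1.** *Large groups are representative* if, for every deterministic sequence of partitions of the receivers into $o(n)$ groups,
$$\frac1n\sum_G\sum_tE\big|n_t(G)-\gamma_t|G|\big|\to0.$$

**Definition 2.** There are *no bellwethers* if, for every deterministic sequence of non-empty sets $Q$ of size $o(n)$,
$$\frac1n\sum_i\max_{q\in Q}\operatorname{Cov}(\theta_i,\theta_q)\to0.$$

**Lemma 4.** *Suppose there are no bellwethers. Then $\frac1n\sum_id_i\to0$ for every sequence of undirected networks, strategies with at most $k_n=o(n)$ seeds, and indices $J$ with values in a fixed finite set.*

For independent types there is a quantitative substitute. A receiver's type cannot affect anyone until the signal has reached her. So the only information about her that can steer the signal is contained in the choice of seeds. Write $I$ for mutual information and $\operatorname{Ent}$ for entropy.

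**Lemma 5.** *Suppose types are independent. On any directed or undirected network, under $\Pr_s$,*
$$\sum_iI(\theta_i;X_i)\le\operatorname{Ent}(Z).$$

## 4 Results

### 4.1 Homophily on arbitrary networks

**Theorem 1.** *Public signals cannot be beaten on any network exactly when large groups are representative. Formally, the following are equivalent.*

1. *Large groups are representative.*
2. *There are no bellwethers.*
3. *For all priors $(r_t)$ and $\mu$, every payoff function $v$ as in Section 2.1, every sequence of undirected networks $g_n$, and every $k_n=o(n)$,*
$$\limsup_nV_{net}(g_n,k_n)\le V_{pub}.$$

*If these conditions fail, statement 3 already fails for a risk-neutral sender on a disjoint union of $o(n)$ cliques.*

Condition 2 involves only pairwise covariances and requires no rate of decay. It nevertheless controls a sender who can choose among a vast number of seed sets after seeing all the priors.

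The bound in statement 3 is tight. On the complete network, one seed of type $T$ reproduces the optimal public signal with probability tending to one.

Several results below concern the *two-prior case*. Here the sender is risk neutral, a share $\gamma_l$ of sceptics has odds $a<1$, and a share $\gamma_h$ of believers has odds $b>1$. Put
$$c=\mu(1)+a\mu(0),\qquad x=\frac{b-1}{b-a}.$$
Then $V_{pub}=\max\{c,\ \gamma_h+\gamma_lcx\}$. The best public signal never loses the believers when
$$\gamma_h+\gamma_lcx>c.\tag{2}$$
This holds, for example, if $c\le\gamma_h$. When $T=2$ and large groups are not representative, the proof of Theorem 1 gives a gain for all priors satisfying (2).

### 4.2 A threshold for homophily

Let $T=2$, and code the higher and lower types as $\sigma_i=+1$ and $\sigma_i=-1$. Given an *influence graph* and $\eta\in(0,1)$, let
$$\Pr(\sigma)\propto\prod_{\text{edges }ij}(1+\eta\,\sigma_i\sigma_j).$$
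This is the Ising model, and $\eta$ is the correlation within an isolated pair of friends. It satisfies A1, and it satisfies A2 when degrees are bounded.

**Corollary 1.** *Homophily can help the sender only beyond a critical strength. Formally, fix $\Delta\ge3$.*

*(a) If $(\Delta-1)\eta\le1$, statement 3 of Theorem 1 holds for every sequence of influence graphs of maximum degree at most $\Delta$.*

*(b) Suppose $(\Delta-1)\eta>1$, and consider the two-prior case under (2). There is a sequence of $\Delta$-regular graphs, each serving as both influence graph and network, on which $o(n)$ seeds give $\liminf V_{net}>V_{pub}$.*

In the graphs of part (b), the overall share of believers converges to one half. The gain comes from differences between regions.

### 4.3 A positive share of seeds

Let $\mathrm{Gain}(\beta)=\limsup_n\max_gV_{net}(g,\lfloor\beta n\rfloor)-V_{pub}$, where the maximum is over undirected networks. Define $\mathrm{Gain}^{\to}(\beta)$ in the same way for directed networks. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

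**Theorem 2.** *With independent types and a risk-neutral sender, the largest advantage of word of mouth follows a square-root law. Formally:*

*(a) For any number of types, there is a constant $C$ such that, for all $n$, all $\beta\le1/2$ and all directed or undirected $g$,*
$$V_{net}(g,\lfloor\beta n\rfloor)\le V_{pub}+C\sqrt{\beta\log(1/\beta)}.$$

*(b) In the two-prior case with $T=2$ and (2), as $\beta\to0$,*
$$\mathrm{Gain}(\beta)\sim c\,\phi(\Phi^{-1}(x))\sqrt{\frac{\gamma_l\,\beta}{\gamma_h\,x}},\qquad \mathrm{Gain}^{\to}(\beta)=\Theta\big(\sqrt{\beta\log(1/\beta)}\big).$$

With $\beta n$ seeds, the sender can treat groups of about $1/\beta$ people separately. Their composition fluctuates by about $\sqrt\beta$, and she exploits this. Directed links add a further possibility. Influencers can have overlapping audiences without hearing from them, so a single seed can select among many combinations of groups.

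## 5 Extensions

**Random networks and limited knowledge:** Suppose $g$ is random and independent of types and the state. The sender observes it when seeding, while each receiver sees only some function of it, such as her degree. The upper bounds in Theorem 1 and Theorem 2(a) still hold.

To see this, apply Lemma 1 conditional on what the receiver knows about $g$. The quantities $p,p_t,e_t$ become averages over networks, with weights independent of $t$, and $d_i$ is convex in them. Lemma 4 holds along every sequence of networks, hence uniformly, and Lemma 5 holds for each network. This recovers Zhang's Proposition 1. Zhang's Proposition 2, in which links depend on types, is a separate result and is not implied by Theorem 1.

**Dropping affiliation:** Without A1, purely local dependence can be exploited. Take three equally likely types with odds $a<1<b<r_3$, and a risk-neutral sender. A clique of relays has $L$ leaves attached to each relay. Relay types are independent. Each leaf independently has type $4-t$, where $t$ is her relay's type, except that with a small probability her type is uniform. Then A2 holds and large groups are representative.

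Let $\pi(s\mid0)=1-a+\delta$ and $\pi(s\mid1)=\pi(s\mid0)/r_3$, and seed one relay of type 3. Only type 3 forwards $s$, so it reaches almost all sceptical leaves and almost no other leaves. For small noise and large $r_3$, all leaves act after $\emptyset$. Taking $L$ large and $\delta$ small, the payoff approaches $(2+c)/3$. Applying the two-prior formula to types 1 and 2 shows that public signals yield at most $\max\{1+2c,\ 2+cx\}/3$, which is smaller.

**Limits of the results:** Convexity of $v$ cannot be dropped, by Zhang's Proposition 4. I do not know whether Theorem 1 extends to directed networks with dependent priors.

## 6 Conclusion

The case for public signals does not depend on random graphs, a single giant component, or two priors. Under homophily, a sender with few seeds can gain on some undirected network exactly when large groups differ in their beliefs. A campaign weighing word of mouth should therefore ask whether opinion varies across large communities. Similarity between friends does not by itself give word of mouth an advantage.

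## A Appendix: Proofs

I use three facts about affiliated variables. The first two are standard (Fortuin, Kasteleyn and Ginibre, 1971; Milgrom and Weber, 1982).

**(F1)** Conditional on the types of any set of receivers, nondecreasing functions of $\theta$ have nonnegative covariance.

**(F2)** If $f$ is nondecreasing, so is $t\mapsto E[f(\theta)\mid\theta_i=t]$.

**(F3)** If $f(\theta_B)$ and $f'(\theta_{B'})$ each take values in an interval of length 1, then $|\operatorname{Cov}(f,f')|\le\sum_{u\in B,\,w\in B'}\operatorname{Cov}(\theta_u,\theta_w)$.

Fact (F3) is Newman's inequality. It follows by applying (F1) to the nondecreasing functions $\sum_{u\in B}\theta_u\pm f$ and $\sum_{w\in B'}\theta_w\pm f'$.

### A.1 Proof of main results

I begin with the two-prior case. Let $\pi^*$ send a signal $s^*$ with probability 1 in state 1 and probability $a$ in state 0, and send $\emptyset$ otherwise. Everyone forwards $s^*$.

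**Lemma 6.** *In the two-prior case:*

*(a) $V_{pub}=\max\{c,\ \gamma_h+\gamma_lcx\}$.*

*(b) Under $\pi^*$, suppose a receiver is reached with probability $e$, given $s^*$ and her type. If she is a sceptic, she acts with probability at least $ce$. If she is a believer and $e\le x$, she always acts.*

*(c) Let $T=2$ and take any strategy. Let $e_l$ and $e_h$ be the probabilities that $i$ observes a signal in $S$ that persuades sceptics, given $\omega=1$ and her type. Let $z_i=\Pr(i\in Z\mid\omega=0,\theta_i=l)$. Then*
$$E\alpha_i\le\gamma_h+\gamma_lcx+\mathrm{gain}_i+\frac{\gamma_lc\,z_i}{b-a},$$
*where*
$$\mathrm{gain}_i=\gamma_lc\,(e_l-x)^+-\frac{\gamma_h(1-c)}{1-x}(e_h-x)^+.$$

*Proof.* For (b), the claim about sceptics is immediate. A believer acts after $\emptyset$ when $1-ae\le b(1-e)$, that is, when $e\le x$.

For (c), a believer acts in state 0 with probability at most $ae_h+b(1-e_h)$. Overall, she therefore acts with probability at most
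$$\psi(e_h)=1-\frac{1-c}{1-x}(e_h-x)^+.$$
A sceptic who does not act after $\emptyset$ acts with probability at most $ce_l$.

Consider a sceptic who does act after $\emptyset$, and let $y_\omega$ be her probability of not acting in state $\omega$. She fails to act only if she sees a signal that persuades believers alone, or one that persuades nobody. In the second case she is a seed. Hence $y_0\le by_1+z_i$. Optimality of her actions gives $1-y_0\le a(1-y_1)$. Together these give $1-y_1\le x+z_i/(b-a)$, and she acts with probability at most $c(1-y_1)$. This proves (c).

For (a), suppose a public signal persuades sceptics with probability $e$ in state 1. Its payoff is at most $\gamma_lce+\gamma_h\psi(e)$, which is maximised at $e=x$ or $e=1$. Both values are attained by $\pi(s\mid1)=e$, $\pi(s\mid0)=ae$. ∎

**Proof of Theorem 1.**

*1 implies 2.* Given $Q$, group the receivers by the member of $Q$ with whom their covariance is largest. For the group $G$ belonging to $q$,
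$$\sum_{i\in G}\operatorname{Cov}(\theta_i,\theta_q)\le T^2\sum_tE\big|n_t(G)-\gamma_t|G|\big|.$$
Sum over the groups.

*2 implies 1.* In each group choose $q(G)\in G$ to maximise $\sum_{i\in G}\operatorname{Cov}(\theta_i,\theta_q)$. By (F3),
$$\operatorname{Var}n_t(G)\le|G|\sum_{i\in G}\operatorname{Cov}(\theta_i,\theta_{q(G)}).$$
Let $Q$ be the set of chosen receivers. By Cauchy–Schwarz,
$$\frac1n\sum_G\sqrt{\operatorname{Var}n_t(G)}\le\Big(\frac1n\sum_i\max_{q\in Q}\operatorname{Cov}(\theta_i,\theta_q)\Big)^{1/2}\to0.$$

*2 implies 3.* Fix $\delta>0$. Choose finitely many nondecreasing affine functions $v_j\le v$ with $\max_jv_j\ge v-\delta$ on $[0,1]$. For any strategy, let $J$ index a largest $v_j$ at the realised share $\frac1n\sum_i\alpha_i$. This is a function of $(s,\theta,Z)$. By Lemma 1, the payoff is at most
$$\delta+\frac1n\sum_iE\,v_J(\alpha_i)\le\delta+V_{pub}+\frac Cn\sum_id_i.$$
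Apply Lemma 4 to a sequence of nearly optimal strategies, and let $\delta\to0$.

*3 implies 2.* Suppose 2 fails. Along a subsequence there are $\delta>0$, sets $Q$ of size $o(n)$, and at least $\delta n$ receivers $i$ with $\operatorname{Cov}(\theta_i,\theta_{q(i)})\ge\delta$ for some $q(i)\in Q$.

By (F2), $u_i(t)=E[\theta_{q(i)}\mid\theta_i=t]$ is nondecreasing. The covariance is at most $T(u_i(T)-u_i(1))$, so some increment of $u_i$ is at least $2\delta'$, where $\delta'=\delta/(2T^2)$. Hence there are a type $t$ and a multiple $w\in[0,T]$ of $\delta'$ with
$$u_i(t)\le w-\delta',\qquad u_i(t+1)\ge w.$$
There are finitely many possible pairs $(t,w)$. Along a further subsequence, one pair works for a set $\mathcal I$ of at least $\delta''n$ receivers, with $\delta''>0$.

Give odds $a<1$ to types up to $t$, and odds $b>1$ to the others. Choose $a$ and $\mu(1)$ small enough for (2). Form a clique on $\{i\in\mathcal I:q(i)=q\}$ for each $q$, and one more clique on the remaining receivers.

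Use $\pi^*$. Seed the clique of $q$ with probability $x+\lambda(w-\theta_q)$, where $\lambda>0$ is small and fixed, and seed the last clique with probability $x$. Every believer is reached with probability at most $x$. Every sceptic is reached with probability at least $x$, and those in $\mathcal I$ with probability at least $x+\lambda\delta'$. By Lemma 6, the payoff is at least $V_{pub}+\gamma_lc\lambda\delta'\delta''$. At most $|Q|+1=o(n)$ seeds are used. ∎

**Proof of Corollary 1.**

*(a)* It suffices to show that covariances tend to zero with distance, uniformly over the influence graphs. Only $o(n)$ receivers lie within any fixed distance of a set of size $o(n)$, so condition 2 then follows.

I use Weitz's identity (Weitz, 2006; Mossel and Sly, 2013, Lemma 13). The law of $\sigma_i$ given $\sigma_j$ equals the law of the root in the Ising model on the tree of self-avoiding walks from $i$. In that tree, copies of $j$ are fixed to $\sigma_j$, and certain other leaves are fixed to values that do not depend on $\sigma_j$.

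The rest is the standard tree recursion. The half log-odds of a free vertex in its own subtree is the sum over its children of $\Lambda(y)=\operatorname{artanh}(\eta\tanh y)$, where $y$ is the child's half log-odds. The derivative $\Lambda'(y)=\eta/(1+(1-\eta^2)\sinh^2y)$ is even and decreasing in $|y|$. Therefore
$$|\Lambda(y)-\Lambda(y')|\le2\Lambda(|y-y'|/2).$$
Compare the two values of $\sigma_j$. At levels above all copies of $j$, a bound $d$ on half the difference becomes $(\Delta-1)\Lambda(d)$ one level up, with $\Delta$ in place of $\Delta-1$ at the root. The function $\Lambda$ is bounded, and $(\Delta-1)\Lambda(d)<d$ for $d>0$. So the iterates tend to zero, as required.

*(b)* Take $\Delta$-regular graphs on $m\to\infty$ vertices that converge locally to the regular tree and have edge expansion bounded away from zero. Random regular graphs supply such a sequence. Let $\chi$ be the sign of $\sum_i\sigma_i$.

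Montanari, Mossel and Sly (2012, Theorem 2.4) show that, conditional on $\chi=1$, the Ising measure on such graphs converges locally in probability to the plus measure on the tree. That measure has positive mean when $(\Delta-1)\eta>1$. Also $\Pr(\chi\ne0)\ge\varepsilon$ by A2. So there is $\delta>0$ such that, for all but $o(m)$ vertices,
$$E[\chi\mid\sigma_i=1]=-E[\chi\mid\sigma_i=-1]=\Pr(\chi\ne0)\,E[\sigma_i\mid\chi=1]\ge\delta.$$
The equalities follow from symmetry between the two signs.

Let the network be $m$ disjoint copies of this graph. Use $\pi^*$, and seed each copy with probability $x+\lambda(\delta-\chi)$, using its own $\chi$ and a small fixed $\lambda>0$. At almost all vertices, a believer is reached with probability at most $x$ and a sceptic with probability at least $x+2\lambda\delta$. Lemma 6 gives the result with $\sqrt n$ seeds. ∎

**Proof of Theorem 2.**

*(a)* There are at most $\exp(2n\beta\log(1/\beta))$ possible seed sets, so $\operatorname{Ent}(Z)\le2n\beta\log(1/\beta)$. Take $J$ constant. Pinsker's inequality gives $d_i\le C\sum_s\sqrt{I_s(\theta_i;X_i)}$, where $I_s$ is computed under $\Pr_s$. Average over $i$ and apply Jensen's inequality, Lemma 5 and Lemma 1.

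*(b) Upper bound for undirected networks.* Since $\sum_i\gamma_lz_i\le\beta n$, Lemma 6 reduces the problem to bounding $\frac1n\sum_i\mathrm{gain}_i$, up to $O(\beta)$. Work conditional on $\omega=1$.

For a component $K$ of $g$, let $\mathcal E_K$ be the event that a signal persuading sceptics is drawn and seeded in $K$. Put $e_K=\Pr(\mathcal E_K)$, so that $\sum_Ke_K\le\beta n$. For $i\in K$, the numbers $e_l,e_h$ are the probabilities of $\mathcal E_K$ given her type. Let $\zeta_i$ be the standardised indicator that $i$ is a sceptic. Then
$$y_i:=e_l-e_h=\frac{E[1_{\mathcal E_K}\zeta_i]}{\sqrt{\gamma_l\gamma_h}},\qquad\sum_{i\in K}y_i^2\le\frac1{\gamma_l\gamma_h},\tag{3}$$
where the second statement is Bessel's inequality.

By (2), $\gamma_h(1-c)/(1-x)>\gamma_lc$. So $\mathrm{gain}_i>0$ implies $e_l>x$, $\mathrm{gain}_i\le\gamma_lcy_i$, and $(e_h-x)^+\le Cy_i$. It follows that $e_K\ge\gamma_lx$ and $|e_K-x|\le C'y_i$. In particular, only $O(\beta n)$ components contain a receiver with positive gain.

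Fix a small $\delta>0$. In a component with $|e_K-x|>\delta$, every receiver with positive gain has $y_i>\delta/C'$. By (3), such a component contributes $O(1/\delta)$.

At most $\beta n/(x-\delta)$ components have $|e_K-x|\le\delta$. Write $\Psi=\phi\circ\Phi^{-1}$. The integral of a standard normal variable over an event of probability $e$ is at most $\Psi(e)$. The central limit theorem and uniform integrability therefore give, for every $K'\subseteq K$,
$$E\Big[1_{\mathcal E_K}\sum_{i\in K'}\zeta_i\Big]\le(\Psi(e_K)+\delta)\sqrt{|K|}+C_\delta.$$
Apply this to the receivers with positive gain, and sum using Cauchy–Schwarz:
$$\mathrm{Gain}(\beta)\le c\sqrt{\frac{\gamma_l}{\gamma_h}}\Big(\max_{|e-x|\le\delta}\Psi(e)+\delta\Big)\sqrt{\frac\beta{x-\delta}}+O_\delta(\beta).$$
Divide by $\sqrt\beta$, let $\beta\to0$, and then let $\delta\to0$.

*Lower bound for undirected networks.* Use $\pi^*$ on disjoint cliques of size $m$. Seed a clique when its number of sceptics exceeds a threshold. Choose the threshold, randomising at equality, so that a believer is reached with probability exactly $x$.

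By (3) and symmetry, $y_i=O(m^{-1/2})$, so $e_K\to x$ as $m\to\infty$. The central limit theorem then gives $y_i\sim\Psi(x)/\sqrt{m\gamma_l\gamma_h}$. By Lemma 6, the gain is at least
$$(1+o(1))\,c\,\Psi(x)\sqrt{\gamma_l/(\gamma_hm)}.\tag{4}$$
Take $m=\lceil(x+\delta)/\beta\rceil$. For small $\beta$, the budget is exceeded with probability tending to zero as $n\to\infty$. On that event, seed nobody. This only lowers exposure, so believers still always act, and the payoff falls by $o(1)$. Letting $\delta\to0$ gives the matching constant.

*Directed networks.* Part (a) gives the upper bound. For the lower bound, let $L=\lfloor\frac14\log_2(1/\beta)\rfloor$ and $m=\lceil1/(\beta L)\rceil$. Arrange cliques of size $m$ in bundles of $L$. For each subset of the cliques in a bundle, add one receiver who has links to those cliques and no incoming links.

Everyone forwards $s^*$, so one seed per bundle implements the threshold rule in all its cliques. There are at most $\beta n$ bundles, and the added receivers form a share at most $2^L/(mL)\le\beta^{3/4}$. By (4), the gain is at least a positive multiple of $\sqrt{\beta\log(1/\beta)}$ for small $\beta$. ∎

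### A.2 Proofs for technical lemmas in Section 3

**Proof of Lemma 1.** Put $\bar e_t=\min\{p,\max_{t'\le t}e_{t'}\}$. This is nondecreasing in $t$. Since $e_t\le p_t$, we have $\sum_{s,j}|\bar e_t-e_t|\le d_i$.

Consider an auxiliary experiment with one receiver of each type. Draw $s$ from $\pi(\cdot\mid\omega)$, draw $J$ according to $p$, and draw an independent uniform variable $U$. Type $t$ observes $s$ if $U\le\bar e_t/p$, and observes $\emptyset$ otherwise. She then takes the action $\hat\alpha_t$ that receiver $i$ would take with that type and observation.

In each state, the joint law of $J$ and her observation is within $O(d_i)$ of its law in the real game given $\theta_i=t$. Let $\tau$ be the lowest type who acts, or $T+1$ if none does. Then
$$E\,v_J(\alpha_i)\le E\,v_J\Big(\sum_t\gamma_t\hat\alpha_t\Big)+O(d_i)\le E\,v(\Gamma_\tau)+O(d_i).$$

Let $q(\cdot\mid\omega)$ be the law of $\tau$. To bound $q(t\mid0)-r_tq(t\mid1)$, split the event $\{\tau=t\}$ by what type $t$ observes.

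- If she observes $s\in S$, then $s$ persuades her. Conditional on $s$, this part has the same probability in both states, so its contribution is at most zero.
- If she observes $\emptyset$, so do all lower types. This part is therefore either empty or the whole event that she observes $\emptyset$. In the second case she acts after $\emptyset$ in the real game, so its contribution is at most $O(d_i)$.

Thus $q$ violates the constraints of (1) by at most $O(d_i)$. Program (1) is a fixed feasible linear program and has finite dual multipliers. Its objective at $q$ is therefore at most $V_{pub}+O(d_i)$. ∎

The next two proofs use an exploration. Let $K(i)$ be the component of $i$ in $O\cup\{i\}$. Starting from $i$, repeatedly query the type of the lowest-indexed unqueried receiver outside, and adjacent to, the part of $K(i)$ found so far. Stop when $\ell$ members have been found or no such receiver remains.

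For $2\le\tau\le T$, each query finds a forwarder with conditional probability in $[\varepsilon,1-\varepsilon]$. The number $N$ of queries is dominated by a sum of $\ell$ geometric variables, so
$$EN\le\ell/\varepsilon,\qquad EN^2\le2\ell^2/\varepsilon^2.\tag{5}$$

**Proof of Lemma 2.**

*(a)* Let $f=1\{|K(i)|\ge\ell\}$. Call $u\in O$ *pivotal for $(i,\ell)$* if removing $u$ from $O$ changes $f$. The exploration determines $f$, so it queries every pivotal receiver.

Let $u_j$ be the $j$th query, and let $p_j$ be the probability that $u_j\in O$ given the earlier answers. Conditional on those answers, write
$$f(O)=f(O\setminus\{u_j\})+1\{u_j\text{ is pivotal}\}.$$
The first term is nondecreasing in $\theta$. By (F1), the conditional covariance of $f$ with $1\{u_j\in O\}$ is at least $(1-p_j)\ge\varepsilon$ times the conditional probability that $u_j$ is pivotal.

Put $M=\sum_{j\le N}(1\{u_j\in O\}-p_j)$. Its increments are martingale differences, so $EM^2\le EN/4$. Hence
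$$\varepsilon\,E\#\{\text{pivotal receivers for }(i,\ell)\}\le E[fM]\le\tfrac12\sqrt{\ell/\varepsilon}.\tag{6}$$

Now suppose $u\in O$ and $W_u\ge L$. Let $b_2$ be the size of the second largest branch at $u$, and let $\ell$ be the least power of two exceeding $\max\{b_2,W_u/2\}$. Then
$$L/2<\ell\le\max\{2b_2,W_u\}\le\min\{2W_u,|K(u)|\}.$$
So $u$ is pivotal for $(i,\ell)$ for each of the $W_u\ge\ell/2$ receivers $i$ in the branches other than the largest. Summing (6) over $i$ and over powers of two $\ell>L/2$ gives
$$\sum_u\Pr(u\in O,\ W_u\ge L)\le\sum_\ell\frac2\ell\cdot\frac{n\sqrt\ell}{2\varepsilon^{3/2}}\le5n\varepsilon^{-3/2}L^{-1/2}.$$
Since $W_u$ does not depend on $\theta_u$, A2 allows the condition $u\in O$ to be dropped at the cost of a factor $1/\varepsilon$.

*(b)* Suppose two clusters of size at least $L$ touch $P$. Add the members of $P\setminus O$ to $O$ one at a time. Because $P$ is connected, the two clusters eventually merge. So there are $u\in P$ and $P'\subseteq P\setminus\{u\}$ with $W_u(O\cup P')\ge L$.

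This event depends only on types outside $P'$. Given those types, $P'\subseteq O$ has probability at least $\varepsilon^{|P'|}$. The event therefore has probability at most $\varepsilon^{-|P'|}\Pr(W_u\ge L)$. Sum over $P'$, $u$ and $P$, and apply (a). ∎

The next two proofs use a diagonal argument.

**(G)** Let $\nu_n$ be measures on the positive integers with bounded total mass. Along a subsequence there is $L_n\to\infty$ such that
$$\lim_{\ell\to\infty}\limsup_n\nu_n([\ell,L_n])=0,$$
and the same holds for any slower sequence.

To see this, pass to a subsequence on which $\nu_n$ converges pointwise to a finite measure $\nu$. Then let $L_n$ grow so slowly that $\sum_{m\le L_n}|\nu_n(m)-\nu(m)|\to0$.

**Proof of Lemma 3.** If $\tau=T+1$, only seeds are reached, so take $A_i=0$.

If $\tau=1$, the clusters are the components of $g$. Choose $L_n\to\infty$ with $L_nk_n=o(n)$. On components smaller than $L_n$, take $A_i=0$. On each other component, take $A_i=1$ and let the switch indicate that the component is seeded.

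Now let $2\le\tau\le T$. All probabilities below include a uniformly random choice of $i$. By (G), choose a subsequence and $L_n\to\infty$ with $L_n^2k_n=o(n)$ and
$$\lim_{\ell\to\infty}\limsup_n\Pr(\ell\le|K(i)|\le2L_n)=0.\tag{7}$$
Call a cluster *large* if it has at least $L_n$ members. Let $\mathcal E_i$ be the event that a large cluster touches $i$.

*Step 1: Other clusters can be ignored.* Let $N_u$ be the number of queries in the exploration from $u$ with $\ell=L_n$. If $u$ lies in a cluster that is not large, that cluster touches $1+N_u$ receivers. So the number of receivers who are seeds, or are touched by a seeded cluster that is not large, is at most
$$\sum_{u\in Z}(1+N_u)\le k_n+\Big(k_n\sum_uN_u^2\Big)^{1/2}.$$
By (5), this has expectation $o(n)$. Hence, with probability $1-o(1)$, $X_i$ indicates that a seeded large cluster touches $i$.

*Step 2: The event $\mathcal E_i$ is nearly local.* If $\mathcal E_i$ holds, then $|K(i)|\ge L_n$. Conversely, if $|K(i)|>2L_n$ and $W_i<L_n$, the largest branch at $i$ has at least $L_n$ members, so $\mathcal E_i$ holds. By (7) and Lemma 2(a), we can fix $\ell$ so that $\mathcal E_i$ and $\{|K(i)|\ge\ell\}$ differ with probability at most $\delta+o(1)$.

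Let $D_0=\lceil\ell/(\varepsilon\delta)\rceil$. Let $B_i^0$ consist of $i$ and all receivers who could be among the first $D_0$ queries from $i$. The order of queries depends only on membership of $O$, so $|B_i^0|\le2^{D_0}$.

Let $A_i$ indicate that the component of $i$ in $(O\cap B_i^0)\cup\{i\}$ has at least $\ell$ members. This is nondecreasing. It differs from $1\{|K(i)|\ge\ell\}$ only if the exploration needs more than $D_0$ queries. By (5),
$$\Pr(A_i\ne1_{\mathcal E_i})\le2\delta+o(1).$$

*Step 3: Dividing the network.* Choose integers $M_n\to\infty$ with $M_n\le L_n$, so slowly that the bound in Lemma 2(b) tends to zero for $p=2M_n^2$ and $L=L_n$.

Take a spanning forest of $g$ that is maximal subject to having all degrees at most $M_n$. Let $H$ be the set of *hubs*, the vertices of forest degree $M_n$. Then $|H|\le2n/M_n=o(n)$. By maximality, every edge of $g$ between different trees has a hub as an endpoint.

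Apply (G) to the size of the tree containing $i$, obtaining $m_n\to\infty$ with $m_n\le M_n$. Call a tree *small* if it has fewer than $m_n$ vertices. A small tree contains no hub, so all its outside neighbours in $g$ are hubs.

Cut each other tree into connected *pieces* with between $m_n$ and $2M_n^2$ vertices, as follows. Root the tree, and repeatedly remove a minimal descendant subtree with at least $m_n$ vertices. Each has at most $1+M_n(m_n-1)$ vertices. Attach any final remainder to the last subtree removed. In total there are at most $n/m_n=o(n)$ pieces.

*Step 4: Receivers in pieces.* For each piece $P$, let the switch $Y_P$ indicate that a seeded large cluster touches $P$. Suppose $i\in P$ and at most one large cluster touches $P$. Then, outside the exception in Step 1, $X_i=1_{\mathcal E_i}Y_P$. By the choice of $M_n$, the error has probability $o(1)$. Take $B_i=B_i^0$.

*Step 5: Receivers in small trees.* By the choice of $m_n$, we can fix $p$ so that $i$ lies in a small tree of size above $p$ with probability at most $\delta+o(1)$. Fix $D_1$ with $(1-\varepsilon)^{D_1}\le\delta$.

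For each small tree $P$, list its first $D_1$ outside neighbours, or all of them if there are fewer. For $i\in P$, let $B_i$ be $B_i^0$ together with this list. Let $u(P)$ be the first forwarder on the list. Use the switch indicating that $u(P)$ lies in a seeded cluster, or the constant 0 if the list has no forwarder. This requires one switch per hub, and the choice of switch depends only on $\theta_{B_i\cap H}$.

If $\mathcal E_i$ fails, then $X_i=0$ outside the exception in Step 1. Suppose $\mathcal E_i$ holds. A large cluster touching $i$ is bigger than $P$, so it contains an outside neighbour of $P$. Hence $u(P)$ exists, except on an event of probability at most $\delta$.

Each listed hub has at least $M_n$ neighbours. By A2, with probability $1-o(1)$ each has at least $\varepsilon M_n/2$ forwarding neighbours. The cluster of $u(P)$ then has at least that size.

Apply Lemma 2(b) with the fixed $p$ and $L=\varepsilon M_n/2$. Up to a further error of $\delta+o(1)$, the cluster of $u(P)$ is the only cluster of size at least $\varepsilon M_n/2$ touching $P$. It is then the large cluster touching $i$, and $X_i$ equals the chosen switch.

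Combining Steps 2, 4 and 5, the total error is at most $4\delta+o(1)$. Replace $\delta$ by $\delta/4$. ∎

**Proof of Lemma 4.** Suppose the conclusion fails. Along a subsequence, some pair $(s,j)$ contributes at least a fixed positive amount to $\frac1n\sum_id_i$, and $s$ has a fixed threshold. For $s=\emptyset$, use $\tau=T+1$. Work under $\Pr_s$ and apply Lemma 3 with a small $\delta$.

Let $w_u=\#\{i:u\in B_i\}$, so that $\sum_uw_u\le Dn$. Apply (G) to the measure that puts mass $w_u/n$ at $w_u$ for each $u$. Let $R$ consist of $H$ and all $u$ for which $w_u$ exceeds the resulting cutoff. Then $|R|=o(n)$, and
$$\lim_{\ell\to\infty}\limsup_n\frac1n\sum_{u\notin R}w_u1\{w_u\ge\ell\}=0.\tag{8}$$
Put $U_i=B_i\setminus R$ and $R_i=B_i\cap R$.

*Claim.* Let $f_i(\theta_{U_i})$ and $f_i'(\theta_{R_i})$ take values in $[0,1]$. Let each $Y_i$ be a specified member of a family of $o(n)$ binary random variables. Then
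$$\frac1n\sum_i|\operatorname{Cov}(f_i,f_i'Y_i)|\to0.$$

To prove this, set $\xi_i=\pm(f_i-Ef_i)f_i'$, with the sign chosen so that $E[\xi_iY_i]=|\operatorname{Cov}(f_i,f_i'Y_i)|$. Group the receivers by their variable $Y_i$. In each group $G$, choose the member $q$ that maximises $\sum_{i\in G}E[\xi_i\xi_q]$, and write $q(i)$ for the member chosen in $i$'s group. Then
$$\sum_{i\in G}E[\xi_iY_i]\le\Big(E\Big(\sum_{i\in G}\xi_i\Big)^2\Big)^{1/2}\le\Big(|G|\sum_{i\in G}E[\xi_i\xi_{q(i)}]\Big)^{1/2}.$$
By Cauchy–Schwarz, it suffices to show that $\frac1n\sum_iE[\xi_i\xi_{q(i)}]\to0$.

Let $Q=R\cup\bigcup_iB_{q(i)}$, a set of size $o(n)$, and put $\rho_u=\max_{q\in Q}\operatorname{Cov}(\theta_u,\theta_q)\in[0,T^2]$. We have $E[\xi_i\xi_{q(i)}]=\pm\operatorname{Cov}(f_i,f_i'\xi_{q(i)})$. The second function in this covariance lies in $[-1,1]$ and depends on at most $2D$ members of $Q$. By (F3), for every $\ell$,
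$$\frac1n\sum_i\big|E[\xi_i\xi_{q(i)}]\big|\le\frac{4D}n\sum_{u\notin R}w_u\rho_u\le\frac{4D\ell}n\sum_u\rho_u+\frac{4DT^2}n\sum_{u\notin R}w_u1\{w_u\ge\ell\}.$$
The first term tends to zero because there are no bellwethers. The second is small for large $\ell$ by (8). This proves the claim.

For $i\notin R$, and for each of the at most $T^D$ values $z$ of $\theta_{R_i}$, apply the claim with
$$f_i=1\{\theta_i=t\}A_i(\theta_{U_i},z),\qquad f_i'=1\{\theta_{R_i}=z\},\qquad Y_i=Y_{i,z}1\{J=j\}.$$
Here $Y_{i,z}$ is well defined because $B_i\cap H\subseteq R_i$. Summing over $z$ and using Lemma 3 gives
$$e_t=\sum_zE\big[A_i(\theta_{U_i},z)\mid\theta_i=t\big]\,\Pr\big(\theta_{R_i}=z,\ Y_{i,z}=1,\ J=j\big)+\mathrm{error}_i,$$
where the average of $|\mathrm{error}_i|$ is at most $\delta/\gamma_t+o(1)$. By (F2), the sum is nondecreasing in $t$.

Applying the claim with $f_i=1\{\theta_i=t\}$, $f_i'=1$ and $Y_i=1\{J=j\}$ shows that $|p_t-p|$ tends to zero on average. Receivers in $R$ contribute $o(1)$. So $(s,j)$ contributes at most $T^2\delta/\varepsilon+o(1)$, a contradiction for small $\delta$. ∎

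**Proof of Lemma 5.** Reveal $Z$, and then reveal the types one at a time. While some receiver known to be reached has an unrevealed type, reveal the type of the lowest-indexed such receiver. If she is a forwarder, her out-neighbours become known to be reached. When no such receiver is left, everyone else is unreached, and their types are revealed in index order.

Let $\mathcal H_i$ be the history just before $\theta_i$ is revealed. It determines $X_i$. The probability of $\theta$ given $Z$ is the product over $i$ of the probability of $\theta_i$ given $\mathcal H_i$. Hence
$$\operatorname{Ent}(\theta\mid Z)=\sum_i\operatorname{Ent}(\theta_i\mid\mathcal H_i)\le\sum_i\operatorname{Ent}(\theta_i\mid X_i).$$
By independence, $\operatorname{Ent}(\theta\mid Z)\ge\sum_i\operatorname{Ent}(\theta_i)-\operatorname{Ent}(Z)$. Combining the two inequalities proves the lemma. ∎
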